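# Poisson Lie 2-algebroids and matched pairs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jotz Lean proved that a homological vector field and a Poisson bracket of degree −2 on a split manifold of degree 2 are compatible exactly when their components satisfy five "matched pair" equations. We prove this by grading one function in two ways. The first grading gives the compatibility condition, and the second gives the five equations in their stated form. We also give a short direct proof of the companion theorem on LA-Courant algebroids.

## 1. The theorem and previous work

### 1.1 Statement

Let $Q,B$ be vector bundles over $M$. The letters $q,b,\tau,\beta$ denote sections of $Q,B,Q^*,B^*$, and $f$ denotes a function on $M$. Fix the following data:

- on each of $Q$ and $B$, an anchor $\rho$ and a skew bracket $[\,,]$ satisfying the Leibniz rule;
- connections $\nabla_qb$ and $\nabla_bq$, extended to duals and exterior powers;
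- bundle maps $\partial_B:Q^*\to B$ and $\partial_Q=\partial_Q^*:Q^*\to Q$;
- forms $\omega\in\Omega^3(Q,B^*)$ and $R\in\Omega^2(B,\wedge^2Q^*)$.

Write $\omega_b=\langle\omega,b\rangle$ and $R(b_1,b_2)q=\iota_qR(b_1,b_2)$. Define $\Delta$ by $\langle\Delta_q\tau,q'\rangle=\rho(q)\langle\tau,q'\rangle-\langle\tau,[q,q']\rangle$. Let $d_Q$ and $d_B$ be the covariant Koszul differentials on $\Omega(Q,\wedge B^*)$ and $\Omega(B,\wedge Q^*)$.

Let $\mathcal A$ be the sheaf of graded algebras $\Gamma(\wedge Q^*\otimes\operatorname{Sym}B)$, with $|\tau|=1$ and $|b|=2$. It carries a derivation $\mathcal Q$ of degree 1 and a graded skew biderivation $\{\,,\}$ of degree −2, defined by
$$\mathcal Qf=d_Qf,\qquad \mathcal Q\tau=d_Q\tau+\partial_B\tau,\qquad \mathcal Qb=\nabla_\cdot b-\omega_b,\tag{1}$$
$$\begin{gathered}\{\tau,\tau'\}=\langle\partial_Q\tau,\tau'\rangle,\qquad \{b,f\}=\rho(b)f,\\ \{b,\tau\}=\nabla_b\tau,\qquad \{b,b'\}=[b,b']-R(b,b').\end{gathered}\tag{2}$$

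**Theorem 1.** *The identity*
$$\mathcal Q\{u,v\}=\{\mathcal Qu,v\}+(-1)^{|u|}\{u,\mathcal Qv\}\tag{P}$$
*holds on $\mathcal A$ if and only if the following hold for all sections:*

**(M1)** $\partial_Q\Delta_q\tau=\nabla_{\partial_B\tau}q+[q,\partial_Q\tau]+\partial_B^*\langle\tau,\nabla_\cdot q\rangle$;

**(M2)** $\partial_B\nabla_b\tau=[b,\partial_B\tau]+\nabla_{\partial_Q\tau}b$;

**(M3)** $\partial_BR(b_1,b_2)q=-\nabla_q[b_1,b_2]+[\nabla_qb_1,b_2]+[b_1,\nabla_qb_2]+\nabla_{\nabla_{b_2}q}b_1-\nabla_{\nabla_{b_1}q}b_2$;

**(M4)** $\partial_Q\,\omega_b(q_1,q_2,\cdot)=-\nabla_b[q_1,q_2]+[\nabla_bq_1,q_2]+[q_1,\nabla_bq_2]+\nabla_{\nabla_{q_2}b}q_1-\nabla_{\nabla_{q_1}b}q_2+\partial_B^*\langle R(\cdot,b)q_1,q_2\rangle$;

**(M5)** $d_B\omega=d_QR$ *in* $\Gamma(\wedge^3Q^*\otimes\wedge^2B^*)$.

When $\mathcal Q^2=0$, the data in (1) form a *split Lie 2-algebroid*. When $\{\,,\}$ satisfies the Jacobi identity, the data in (2) form a *self-dual 2-representation* of the Lie algebroid $B$. Under these hypotheses (P) defines a *Poisson Lie 2-algebroid*, (M1)–(M5) define a *matched pair*, and Theorem 1 is the main theorem of Jotz Lean's paper [1, Theorem 3.4]. We need neither hypothesis.

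### 1.2 Previous results

Li-Bland [3, Proposition 5.2.1] used graded geometry to show that Poisson Lie 2-algebroids correspond to LA-Courant algebroids. Jotz Lean [1, 2] found the five equations and proved that they characterise both structures.

The proof of Theorem 1 in [1] is the simplest earlier one we know. It expands (P) on six kinds of pairs of generators, leaving some computations to the reader, and obtains seven equations. Two of these are anchor identities, which must be shown to be redundant. Two others must be converted into (M1) and (M4) using the anchor identities. The direct proof of the LA-Courant version [1, Theorem 3.7] occupies Appendix B of [2], and is described in [1] as "very long and technical".

Later, Jotz Lean, Mehta and Papantonis [4] expressed (P) as the condition that the Poisson map be an (anti-)morphism from the coadjoint to the adjoint module. To obtain explicit equations, that condition must again be expanded in components.

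### 1.3 What is new

We observe that (M1)–(M5) are components of three familiar identities on $E=Q\oplus B$: a symmetric tensor is invariant, a 4-form controls the Jacobiator, and that 4-form is closed. A change of grading then proves Theorem 1. The expansion of (P), the anchor identities and the conversions all disappear. The argument also shows that the three identities encode *all* the axioms of a split Poisson Lie 2-algebroid (Corollary 2).

Section 2 contains the whole proof of Theorem 1. Section 3 is a separate, elementary proof of the LA-Courant version. It uses neither triple vector bundles nor Li-Bland's correspondence.

Several ingredients are known. The bracket on $E$ is the usual one for matched pairs of Lie algebroids [5]. Exchanging coordinates and momenta is the Legendre transform used by Roytenberg [6] and Voronov [7]. Liu and Sheng [8] describe split Lie 2-algebroids by functions on $T^*[3]E[1]$. The three identities, and their derived-bracket form (7)–(8), are due to Ikeda and Uchino [9]. We prove what we use from these sources.

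## 2. Proof of Theorem 1

### 2.1 The five equations on $Q\oplus B$

Give $E=Q\oplus B$ the sum of the two anchors, and extend the two brackets by
$$[q,b]=\nabla_qb-\nabla_bq.$$
Let $d$ be the Koszul differential on $\Omega(E)$, and let $L_e=\iota_ed+d\iota_e$. Define a symmetric map $S:E^*\to E$ and a form $H\in\Omega^4(E)$ by
$$S\tau=\partial_B\tau-\partial_Q\tau,\qquad S\beta=\partial_B^*\beta,$$
$$H(q_1,q_2,q_3,b)=\omega_b(q_1,q_2,q_3),\qquad H(q_1,q_2,b_1,b_2)=R(b_1,b_2)(q_1,q_2).$$
The components of $H$ with zero, three or four arguments in $B$ are zero. Put
$$I(e,\xi)=[e,S\xi]-SL_e\xi,\qquad J(e_1,e_2,e_3)=\sum_{\rm cyc}[[e_1,e_2],e_3]-S\,H(e_1,e_2,e_3,\cdot).$$

By definition,
$$L_q\tau=\Delta_q\tau+\langle\tau,\nabla_\cdot q\rangle,\qquad L_b\tau=\nabla_b\tau,$$
$$H(b_1,b_2,q,\cdot)=R(b_1,b_2)q,\qquad H(q_1,q_2,b,\cdot)=-\omega_b(q_1,q_2,\cdot)-\langle R(\cdot,b)q_1,q_2\rangle.$$
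So, with subscripts denoting components, the five equations read term for term as follows:

| Equation | Form on $E$ |
|---|---|
| (M1) | $I(q,\tau)_Q=0$ |
| (M2) | $I(b,\tau)_B=0$ |
| (M3) | $J(b_1,b_2,q)_B=0$ |
| (M4) | $J(q_1,q_2,b)_Q=0$ |
| (M5) | $dH(q_1,q_2,q_3,b_1,b_2)=0$ |

In the last row, the terms of the Koszul formula containing $R$ are those of $d_QR$, and the terms containing $\omega$ are those of $-d_B\omega$.

### 2.2 One algebra with two gradings

The theorem is local, and it is trivial if $E=0$. Assume $E\ne0$, and choose coordinates $x^i$ and dual frames $e_a,\xi^a$ adapted to $Q\oplus B$. Let $\mathcal C$ be the free graded commutative $C^\infty(M)$-algebra on generators $\xi^a,e_a,p_i$ of degrees $1,2,3$. It contains both $\Omega(E)$ and $\mathcal A$.

Give $\mathcal C$ the canonical bracket $(\,,)$ of degree −3. Its nonzero values on generators are $(p_i,f)=\partial_if$ and $(e_a,\xi^c)=\delta_a^c$, up to symmetry. It is symmetric on two even elements and skew otherwise, and $(u,\cdot)$ is a derivation of degree $|u|-3$. It satisfies
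$$((u,v),w)=(u,(v,w))-(-1)^{(|u|-1)(|v|-1)}(v,(u,w)).\tag{3}$$
Indeed, the difference of the two sides is a derivation in each argument, and it vanishes on coordinates.

Define two further gradings:

- the **order** counts factors from $p$, $Q$ and $B$;
- the **weight** counts factors from $p$, $Q$ and $B^*$.

Each counts exactly one member of every conjugate pair, so the bracket lowers each by one. The elements of order zero form $\Omega(E)$, and those of weight zero form $\mathcal A$.

The map $w\mapsto(w,\cdot)$ identifies elements of order one with derivations of $\Omega(E)$. By (3), it takes brackets to commutators. A section $e$ corresponds to $\iota_e$, and $d$ corresponds to
$$\mu=\sum_i(dx^i)p_i+\sum_a(d\xi^a)e_a.$$
Thus $(\mu,e)=L_e$, and Cartan's formula reads $(L_e,e')=[e,e']$. That formula does not require $d^2=0$, since on 1-forms it is the definition of $d$.

Regard $S$ as the element of $\Gamma(\operatorname{Sym}^2E)$ with $(S,\xi)=S\xi$, and set
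$$\Theta=H+\mu+S,\qquad T=\tfrac12(\Theta,\Theta).$$
We show that (P) and (M1)–(M5) each say that **the weight-two part of $T$ vanishes**.

### 2.3 Grading by weight gives (P)

Both $Q$ and $B$ are closed under $[\,,]$, so $\mu$ has only weights one and two. The same holds for $H$ and $S$ by definition. Write $\Theta=\theta+\pi$, with $\theta$ of weight one and $\pi$ of weight two. We claim that
$$\mathcal Qu=(\theta,u),\qquad \{u,v\}=((u,\pi),v)\qquad\text{for }u,v\in\mathcal A.\tag{4}$$

The right sides are a derivation and a graded skew biderivation; skewness follows from (3) and $(u,v)=0$. So it suffices to check generators, where
$$(\Theta,f)=df,\qquad(\Theta,\tau)=d\tau+S\tau,\qquad(\Theta,b)=L_b+\iota_bH.\tag{5}$$
The weight-zero parts of (5) are (1). Here the weight-zero part of $L_b$ lies in $\Gamma(Q^*\otimes B)$, and it is $\nabla_\cdot b$ because $(q,L_b)=[q,b]$.

For weight reasons $((u,\pi),v)=((u,\Theta),v)$. By (5), its values on the four pairs in (2) are
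$$-\langle S\tau,\tau'\rangle,\qquad L_bf,\qquad L_b\tau,\qquad [b,b']-\iota_{b'}\iota_bH.$$
These agree with (2), and the remaining pairs give zero by degree. This proves (4).

Now apply $(\theta,\cdot)$ to $((u,\pi),v)$ and use (3) twice:
$$\mathcal Q\{u,v\}-\{\mathcal Qu,v\}-(-1)^{|u|}\{u,\mathcal Qv\}=-(-1)^{|u|}\big((u,(\theta,\pi)),v\big).\tag{6}$$
The element $(\theta,\pi)$ is the weight-two part of $T$. It is a homogeneous quadratic polynomial over $\mathcal A$ in the generators of weight one. Up to sign, brackets with the coordinates of $\mathcal A$ are the partial derivatives in those generators. Hence (6) vanishes for all $u,v$ if and only if $(\theta,\pi)=0$.

### 2.4 Grading by order gives (M1)–(M5)

Since $(H,H)=(S,S)=0$, the decomposition of $T$ by order is $T_0+T_1+T_2$, where
$$T_0=dH,\qquad T_1=\tfrac12(\mu,\mu)+(S,H),\qquad T_2=(\mu,S).\tag{7}$$
These satisfy
$$((e,T_2),\xi)=I(e,\xi),\qquad (((T_1,e_1),e_2),e_3)=J(e_1,e_2,e_3).\tag{8}$$
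Indeed, (3) and $(S,e)=0$ give
$$\begin{aligned}
((e,T_2),\xi)&=((L_e,S),\xi)=[e,S\xi]-SL_e\xi,\\
((\tfrac12(\mu,\mu),e_1),e_2)&=((\mu,L_{e_1}),e_2)=L_{[e_1,e_2]}-(L_{e_1},L_{e_2}),\\
((((S,H),e_1),e_2),e_3)&=(S,-\iota_{e_3}\iota_{e_2}\iota_{e_1}H)=-S\,H(e_1,e_2,e_3,\cdot),
\end{aligned}$$
and the bracket of the middle line with $e_3$ is the Jacobiator.

The evaluations in (8) lose no information. Suppose $(w,e)=0$ for every section $e$. Taking $e=e_a$ shows that $w$ contains no $\xi^a$. Taking $e=x^ie_a$ then shows that it contains no $p_i$. So $w\in\Gamma(\operatorname{Sym}E)$, where the degree is twice the order. Consequently, an element of degree 5 and order one is determined by its triple brackets with sections. An element of degree 5 and order two is determined by its single brackets, which lie in $\Gamma(\operatorname{Sym}^2E)$.

It remains to select weight two. A bracket with $q$ or $\beta$ preserves weight, and a bracket with $b$ or $\tau$ lowers it by one. The $Q$-component of a section of $E$ has weight one, and its $B$-component has weight zero. So the weight-two parts of $T_2$, $T_1$ and $T_0$ are recorded, respectively, by

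- $I(q,\tau)_Q$, $\ I(b,\tau)_B$ and $I(b,\beta)_Q$;
- $J(b_1,b_2,q)_B$ and $J(q_1,q_2,b)_Q$;
- $dH(q_1,q_2,q_3,b_1,b_2)$.

The component $I(b,\beta)_Q$ is the transpose of $I(b,\tau)_B$, because $(b,T_2)$ is a symmetric tensor. The other five are the rows of the table in §2.1. This proves Theorem 1. ∎

### 2.5 A by-product

**Corollary 2.** *The data of §1.1 define a Poisson Lie 2-algebroid if and only if $I=0$, $J=0$ and $dH=0$.*

*Proof.* By §2.4, the three equations say that $T=0$. The parts of $T$ of weights one, two and three are $\frac12(\theta,\theta)$, $(\theta,\pi)$ and $\frac12(\pi,\pi)$. With $X_u=(u,\pi)$, identity (3) gives
$$\mathcal Q^2u=\tfrac12((\theta,\theta),u),\qquad X_{\{u,v\}}-(X_u,X_v)=\pm\tfrac12(v,(u,(\pi,\pi))).$$
As in §2.3, the three parts therefore vanish exactly when $\mathcal Q^2=0$, (P) holds, and $\{\,,\}$ satisfies the Jacobi identity. ∎

## 3. The LA-Courant version

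### 3.1 Definitions and statement

Let $\mathbb E$ be a double vector bundle that is a VB-Courant algebroid over $B$ and a VB-algebroid over $Q$. Fix a Lagrangian decomposition $\mathbb E=Q\times_MB\times_MQ^*$. We recall in coordinates how the data in [1, Theorem 3.7] are defined.

Trivialise $Q$ and $B$ over a chart. In Steps 1–3 below, $q,b,\tau$ are constant sections, identified with vectors in the fibres. Vector fields act on sections componentwise. Let $[\,,]_0$ be the pointwise bracket that agrees with $[\,,]$ on constants, so that
$$[u,v]=[u,v]_0+\rho(u)v-\rho(v)u.\tag{9}$$

**The Courant algebroid $\mathbb E\to B$** has fibre $Q\oplus Q^*$ with the standard pairing. At $(x,b)$, its anchor is
$$\mathsf a(q+\tau)=(\rho(q),\,-\nabla_qb+\partial_B\tau).$$
On constant sections, $\phi(s_1,s_2,s_3)=\langle[\![s_1,s_2]\!],s_3\rangle$ is alternating, with
$$\phi(q_1,q_2,q_3)=-\omega_b(q_1,q_2,q_3),\qquad \phi(q_1,q_2,\tau)=\langle[q_1,q_2],\tau\rangle,\qquad\phi(\tau_1,\tau_2,\cdot)=0.$$
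These formulas define the associated split Lie 2-algebroid.

**The Lie algebroid $\mathbb E\to Q$** has fibre $B\oplus Q^*$. At $(x,q)$, its anchor sends $b+\tau$ to $(\rho(b),-\nabla_bq+\partial_Q\tau)$, and
$$[b+\tau,b'+\tau']=[b,b']+\nabla_b\tau'-\nabla_{b'}\tau-R(b,b')q.$$
These formulas define the associated 2-representation, which is not yet assumed self-dual. It is *self-dual* if $\partial_Q$ is symmetric, $R(b,b')$ is skew, and the $B$-connections on $Q$ and $Q^*$ are dual. This is the decomposed form of the condition that the VB-algebroid be metric.

**The tangent Courant algebroid $T\mathbb E\to TB$** has elements $(s,\dot s)$ over $(x,b,\dot x,\dot b)$. Its pairing, anchor and 3-form are the derivatives of those of $\mathbb E$:
$$\langle s_1,\dot s_2\rangle+\langle\dot s_1,s_2\rangle,\qquad \big(\mathsf a(s),\ \dot{\mathsf a}(s)+\mathsf a(\dot s)\big),\qquad \dot\phi(s_1,s_2,s_3)+\sum_{\rm cyc}\phi(s_1,s_2,\dot s_3).$$
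A dot on $\mathsf a$ or $\phi$ means the derivative along $(\dot x,\dot b)$.

**Li-Bland's relation** for a trivialised Lie algebroid [1, §3.2.1] relates $(y,e,\dot y,\dot e)$ to $(y',e',\dot y',\dot e')$ when
$$y=y',\qquad\dot y=\rho(e'),\qquad\dot y'=\rho(e),\qquad\dot e-\dot e'=[e,e']_0.$$
Let $\Pi$ be this relation for $\mathbb E\to Q$. Give $T\mathbb E\times T\mathbb E$ the difference of the two pairings. Then $\mathbb E$ is an *LA-Courant algebroid* if $\Pi$ is a Dirac structure with support. That is, $\Pi$ is Lagrangian, and the sections that restrict to sections of $\Pi$ are closed under the bracket.

**Theorem 3** ([1, Theorem 3.7]). *$\mathbb E$ is an LA-Courant algebroid if and only if the 2-representation is self-dual and (M1)–(M5) hold.*

### 3.2 Proof

The support $N\subset TB\times TB$ of $\Pi$ is cut out by the functions
$$x-x',\qquad F=\dot x-\rho(b'),\qquad F'=\dot x'-\rho(b),\qquad G=\dot b-\dot b'-[b,b'].$$
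The fibres of $\Pi$ are spanned by the following sections, written as $(s,\dot s;s',\dot s')$:
$$\begin{aligned}
A_q&=(q,\,-\nabla_{b'}q-R(b,b')q;\ q,\,-\nabla_bq),& Z_\tau&=(0,\tau;\ 0,\tau),\\
C_\tau&=(\tau,\,-\nabla_{b'}\tau;\ 0,\,\partial_Q\tau),& C'_\tau&=(0,\,\partial_Q\tau;\ \tau,\,-\nabla_b\tau).
\end{aligned}$$
Exchanging the two factors preserves $\Pi$. It exchanges $C$ with $C'$ and changes $A$ only by $Z$-terms. We use this symmetry to omit mirror cases.

**Step 1: isotropy.** The bundle $\Pi$ has half the ambient rank. On $A_q+C_\tau+C'_{\tau'}+Z_{\tau''}$, the quadratic form $\langle s,\dot s\rangle-\langle s',\dot s'\rangle$ equals
$$\begin{aligned}
&-\langle R(b,b')q,q\rangle+\big(\langle\tau,\partial_Q\tau'\rangle-\langle\tau',\partial_Q\tau\rangle\big)\\
&+\big(\langle q,\nabla_b\tau'\rangle+\langle\nabla_bq,\tau'\rangle\big)-\big(\langle q,\nabla_{b'}\tau\rangle+\langle\nabla_{b'}q,\tau\rangle\big).
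\end{aligned}$$
The four groups have different multidegrees. So $\Pi$ is Lagrangian exactly when the 2-representation is self-dual. Assume this from now on.

For sections $\sigma_i$ with anchors $X_i$, the Leibniz rules of a Courant algebroid give
$$\langle[\![\sigma_1,\sigma_2]\!],\sigma_3\rangle=\Phi(\sigma_1,\sigma_2,\sigma_3)+\langle X_1\sigma_2,\sigma_3\rangle-\langle X_2\sigma_1,\sigma_3\rangle+\langle X_3\sigma_1,\sigma_2\rangle,\tag{10}$$
where $\Phi$ is the 3-form defined by constant sections.

If $\Pi$ is Dirac, its anchors are tangent to $N$: take $\sigma_2=f\sigma$ with $f|_N=0$ and $\sigma$ arbitrary. Given tangency, isotropy makes (10) an alternating tensor on $\Pi$. So $\Pi$ is Dirac exactly when the spanning sections have tangent anchors and (10) vanishes on them.

**Step 2: tangency.** Let sections act on functions through their anchors. All the spanning sections kill $x-x'$, and $Z_\tau$ kills $F,F',G$. On $N$ we have $C_\tau F=0$ and
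$$A_qF=\rho[q,b']-[\rho(q),\rho(b')],\qquad C'_\tau F=-\rho(S\tau),\tag{11}$$
$$\begin{aligned}
C_\tau G={}&\rho(b')\partial_B\tau-\partial_B\nabla_{b'}\tau+\nabla_{\partial_Q\tau}b'-[\partial_B\tau,b']_0,\\
A_qG={}&-\nabla_q(\dot b-\dot b')-\rho(q)[b,b']+[\nabla_qb,b']_0-\rho(b')\nabla_qb\\
&+[b,\nabla_qb']_0+\rho(b)\nabla_qb'+\nabla_{\nabla_{b'}q}b-\nabla_{\nabla_bq}b'-\partial_BR(b,b')q.
\end{aligned}$$
Here $\dot b-\dot b'$ is treated as a constant section, so the first two terms of $A_qG$ add up to $-\nabla_q[b,b']$. By (9),
$$C_\tau G=I(b',\tau)_B,\qquad A_qG=J(b,b',q)_B.$$
Thus tangency means that (11) vanishes and that (M2), (M3) hold on constants.

**Step 3: the tensor (10).** By isotropy and tangency, $-\langle X_2\sigma_1,\sigma_3\rangle=\langle X_2\sigma_3,\sigma_1\rangle$. The components $s,s'$ of our sections are constant. So (10) equals $Y-Y'$, where
$$Y=\dot\phi(s_1,s_2,s_3)+\sum_{\rm cyc}\phi(s_1,s_2,\dot s_3)+\sum_{\rm cyc}X_1\langle\dot s_2,s_3\rangle$$
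and $Y'$ is the same expression in the second factor. In the variables $(x,b,b')$, the anchors of $A_q,C_\tau,C'_\tau,Z_\tau$ are
$$(\rho(q),-\nabla_qb,-\nabla_qb'),\qquad(0,\partial_B\tau,0),\qquad(0,0,\partial_B\tau),\qquad0.$$

If $\sigma_3=Z_\tau$, then $Y=\phi(s_1,s_2,\tau)=Y'$, since $s_i$ and $s_i'$ have the same $Q$-component. If two sections are of type $C$, every term vanishes. Indeed, each $\phi$-term has a zero argument or two arguments in $Q^*$, and each remaining term is zero or is the $b$-derivative of a function independent of $b$. Up to symmetry, three triples remain.

For $(A_q,C_\tau,C'_{\tau'})$,
$$\begin{aligned}
Y&=\langle\Delta_q\tau,\partial_Q\tau'\rangle-\langle\nabla_{\partial_B\tau'}q,\tau\rangle,\\
Y'&=\langle[q,\partial_Q\tau]_0+\rho(q)\partial_Q\tau+\nabla_{\partial_B\tau}q,\ \tau'\rangle.
\end{aligned}$$
By (9), the equation $Y=Y'$ is (M1) paired with $\tau'$.

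For $(A_{q_1},A_{q_2},C_\tau)$,
$$\begin{aligned}
Y={}&\langle\nabla_{b'}[q_1,q_2]-[\nabla_{b'}q_1,q_2]_0-[q_1,\nabla_{b'}q_2]_0,\ \tau\rangle\\
&+\langle\nabla_{\nabla_{q_1}b'}q_2-\rho(q_1)\nabla_{b'}q_2-\nabla_{\nabla_{q_2}b'}q_1+\rho(q_2)\nabla_{b'}q_1,\ \tau\rangle\\
&-R(\partial_B\tau,b')(q_1,q_2),\\
Y'={}&-\omega_{b'}(q_1,q_2,\partial_Q\tau).
\end{aligned}$$
The first line collects the $\phi$-terms of $Y$. By (9), the equation $Y=Y'$ is (M4) paired with $\tau$.

For $(A_{q_1},A_{q_2},A_{q_3})$,
$$\begin{aligned}
Y={}&-\big(\nabla_{b'}(\omega_b)+\omega_{\dot b}\big)(q_1,q_2,q_3)\\
&+\sum_{\rm cyc}\Big(R(b,b')([q_1,q_2],q_3)-X_1\big(R(b,b')(q_2,q_3)\big)\Big),\\
Y'={}&-\big(\nabla_b(\omega_{b'})+\omega_{\dot b'}\big)(q_1,q_2,q_3).
\end{aligned}$$
The cyclic sum is the Koszul formula for $-d_QR$. Since $\dot b-\dot b'=[b,b']$, the equation $Y=Y'$ is (M5).

**Step 4: arbitrary sections.** Given self-duality, we have shown that $\Pi$ is Dirac exactly when (11) vanishes and (M1)–(M5) hold on constants. The expressions (11) and $dH$ are tensorial, $I$ is tensorial in $\xi$, and
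$$\begin{aligned}
I(fe,\xi)-fI(e,\xi)&=-(\rho(S\xi)f)\,e-\langle e,\xi\rangle\,S(df),\\
J(e_1,e_2,fe_3)-fJ(e_1,e_2,e_3)&=\big((\rho[e_1,e_2]-[\rho e_1,\rho e_2])f\big)\,e_3.
\end{aligned}$$
The Lie algebroid and split Lie 2-algebroid axioms give $\rho\partial_B^*=0$ and show that $\rho$ preserves the brackets of $B$ and of $Q$. So if (11) vanishes, then $\rho S=0$, hence $S(df)=0$, and $\rho$ preserves the bracket of $E$. Thus $I$ and $J$ are tensors, and (M1)–(M5) extend from constants to all sections.

Conversely, suppose (M1)–(M5) hold for all sections. Take $(e,\xi)=(q,\tau)$ in the first formula and pair with $\tau$. By (M1), this gives $2\langle q,\tau\rangle\,\rho(S\tau)f=0$, so $\rho(S\tau)=0$. Take $(e_1,e_2,e_3)=(q,b,q')$ in the second formula. By (M4), this gives $\rho[q,b]=[\rho q,\rho b]$. Hence (11) vanishes. ∎
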